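\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{thme}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}

\def\C{\mathbb{C}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\oti{\otimes}
\def\vep{\varepsilon}
\def\vph{\varphi}
\def\tph{\widetilde{\phi}}
\def\tvph{\widetilde{\varphi}}
\def\AG{A(G_q)}
\def\ATG{A(T\backslash G_q)}
\def\lG{L^\infty(G_q)}
\def\lTG{L^\infty(T\backslash G_q)}
\def\Indu{\Ind_T^{G_q}}

\title[Product type actions of $G_q$ and reflected states]
{Product type actions of $G_q$\\ and reflected states}
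\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tomatsu's theorem that a faithful product type
action of $G_q$ is induced from a unique minimal action of the maximal
torus on a type III factor. The torus action is itself of product type,
with respect to the state obtained from the given one by inverting the
Woronowicz matrix. The formula that defines the action of $G_q$ also
defines the isomorphism onto the induced algebra, and its surjectivity
follows from a variance estimate. The proof needs no Poisson boundary,
no subfactor theory and no representation theory of the C$^*$-algebra
$C(G_q)$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the structure of product type actions of
$G_q$, where $0<q<1$ and $G$ is a non-trivial connected semisimple compact
Lie group with maximal torus $T$. Such an action $\alpha$ is built from a
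unitary representation $v$ on a Hilbert space $H_v$ and an invariant state
$\phi$, and it acts on the factor
$\cM=\bigotimes_{n=1}^\infty(B(H_v),\phi)$.

The study of these actions goes back to Konishi--Nagisa--Watatani
\cite{KNW}. Unlike those of compact groups, they are not minimal. Izumi
\cite{Iz} identified the relative commutant $(\cM^\alpha)'\cap\cM$ with a
non-commutative Poisson boundary. This boundary was shown to be the quantum
flag manifold $\lTG$ by Izumi for $SU_q(2)$, by Izumi--Neshveyev--Tuset
\cite{INT} for $SU_q(n)$, and by Tomatsu \cite{T-Poisson} in general.
Tomatsu then obtained the following description of the whole action
\cite[Theorems 2 and 5.14]{T-prod}; see also the survey \cite{T-survey}.

\begin{thme}[Tomatsu]\label{thm:main}
Let $\alpha$ be a faithful product type action of $G_q$. Then there is a
minimal action $\beta$ of $T$ on a type III factor such that $\alpha$ is
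conjugate to $\Indu\beta$. Any other minimal action of $T$ with this
property is conjugate to $\beta$ up to an automorphism of $T$.
\end{thme}

The only proof known to us is that of \cite{T-prod}. It starts from the
computation of the Poisson boundary and shows that $\lTG$ is a type I
factor. Splitting this factor off $\cM$ leaves a depth 2 inclusion. The
torus is then recognized by means of Soibel'man's classification of the
irreducible representations of $C(G_q)$, a classification of invariant
cocycles, and sector theory.

We will write down $\beta$ at the outset. On each irreducible summand of
$v$, the density of $\phi$ is a multiple of the Woronowicz matrix $F$.
Replace $F$ by $F^{-1}$ and call the resulting state $\tph$ the
\emph{reflection} of $\phi$. We will prove the following precise form of
Theorem \ref{thm:main} (Lemma \ref{lem:minimal}, Theorems
\ref{thm:existence} and \ref{thm:unique}).

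\begin{thme}\label{thm:explicit}
Suppose that $\alpha$ is faithful. Let $\beta$ be the product type action
of $T$ on $\cR=\bigotimes_{n=1}^\infty(B(H_v),\tph)$ given by the
restriction of $v$ to $T$.
\begin{enumerate}
\item $\cR$ is a factor of type III and $\beta$ is minimal.
\item The maps $x\mapsto v^{\oti n}(x\oti1)(v^{\oti n})^*$ on
$B(H_v^{\oti n})$, $n\geq1$, extend to a $G_q$-equivariant isomorphism
from $\cM$ onto $\Indu\cR$.
\item If $\chi$ is a minimal action of $T$ and $\Indu\chi$ is conjugate to
$\alpha$, then $\chi$ is conjugate to $\beta$.
\end{enumerate}
\end{thme}

The map in (2) is well defined by a one-line computation with the Haar
state. It is onto because certain states $\omega_n$ on $\lG$ converge to
the counit on the polynomial part of $\lTG$. To prove this convergence, we
look at the variance of $\log F$ within the irreducible summands of
$v^{\oti n}$. It is bounded in $n$, and its increments dominate the
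quantities that have to tend to zero.

Several ingredients come from earlier work. The maps $\Theta_w$ below are
Izumi's Poisson integral \cite{Iz}. The operators
$(\omega_n\oti\id)\circ\delta$ are the Berezin transforms of \cite{INT},
and Lemma \ref{lem:reflect} is a form of a computation in
\cite[Section 2]{INT}. Their convergence is known as a consequence of
\cite{INT,T-Poisson}; we give it a direct proof. The use of the increments
of a monotone quantity is modelled on the entropy method for random walks
\cite{KV}; see \cite{NY} for entropy in tensor categories. For the fixed
point algebra of $SU_q(2)$, the change of state is implicit in the theorem
of Pimsner--Popa \cite{PP} that the Jones projections generate the
centralizer of a Powers state; see also Sawin \cite{Sa} for subfactors
coming from other quantum groups. Lemmas \ref{lem:span} and
\ref{lem:rigid} are known (see \cite{DS,St} and
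\cite[Corollary 3.11]{T-prod}), and we include short proofs. None of the
results mentioned in this paragraph is assumed.

The paper has the following plan. In Section 2, we list the textbook facts
that we use and introduce the reflection of a state. In Section 3, we treat
the quantum flag manifold and prove the variance estimate. In Section 4, we
prove Theorem \ref{thm:explicit}. The last section contains a question on
other compact quantum groups.

\section{Preliminary}

\subsection{Notations and terminology}
We write $\oti$ for the von Neumann algebra tensor product and $\odot$ for
the algebraic one. For a state $\psi$, we put
$\|x\|_\psi:=\psi(x^*x)^{1/2}$. An action $\chi$ of $T$ on $\cN$ is
\emph{minimal} if it is faithful and $(\cN^\chi)'\cap\cN=\C$.

The uniqueness of the GNS representation will be used in the following
form. Let $\pi_i\colon A\to\cN_i$, $i=1,2$, be unital $*$-homomorphisms
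from a $*$-algebra into von Neumann algebras, with weakly dense ranges. If
$\psi_1\circ\pi_1=\psi_2\circ\pi_2$ for faithful normal states $\psi_i$ on
$\cN_i$, then $\pi_2=\zeta\circ\pi_1$ for an isomorphism
$\zeta\colon\cN_1\to\cN_2$.

\subsection{The quantum group $G_q$}
The facts in this subsection are standard \cite{KlS,KS,NT,W}, and our
conventions are those of \cite[Section 2]{T-prod}. Let $\AG\subset\lG$ be
the weakly dense Hopf $*$-algebra of matrix coefficients, with coproduct
$\delta$ and counit $\vep$. The Haar state $h$ is faithful and normal on
$\lG$. A \emph{representation} is a unitary $w\in B(H_w)\oti\lG$ with
$(\id\oti\delta)(w)=w_{12}w_{13}$. The tensor product of representations is
$w\oti w':=w_{13}w'_{23}$.

Each representation is a direct sum of irreducible ones. These are the
finite dimensional $U_q(\mathfrak g)$-modules whose highest weights are the
dominant elements of $\widehat T$. The weight multiplicities and the fusion
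rules are the same as for $G$. Matrices $w=(w_{ij})$ are always taken in an
orthonormal base of weight vectors $\xi_i$, and $\mu_i$ denotes the weight
of $\xi_i$. For an irreducible representation, $\xi_0$ is the highest
weight vector.

For $t\in T$, let $w_t$ be the unitary with
$w_t\xi_i=\langle t,\mu_i\rangle\xi_i$. The left translation action
$\gamma$ of $T$ on $\lG$ is given by
\begin{equation}\label{eq:gamma}
(\id\oti\gamma_t)(w)=(w_t\oti1)w.
\end{equation}
Its fixed point algebras in $\AG$ and $\lG$ are denoted by $\ATG$ and
$\lTG$. The former is weakly dense in the latter, and
$\delta(\ATG)\subset\ATG\odot\AG$.

Let $\rho$ be the half sum of the set $\Delta_+$ of positive roots. The
Woronowicz matrix $F_w$ is diagonal, with entries
$F_i:=q^{2(\mu_i,\rho)}$. For an irreducible $u$, we have
$d_u:=\sum_iF_i=\sum_iF_i^{-1}$, and we put $p_i:=F_i^{-1}/d_u$. Then
\begin{gather}
h(u_{ij}a)=F_iF_j\,h(au_{ij})\quad\mbox{for }a\in\AG,\label{eq:KMS}\\
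h(u_{ij}^*u_{kl})=\delta_{i,k}\delta_{j,l}\,p_i,\label{eq:ortho}\\
\sum_iu_{ij}^*u_{ij}=1,\qquad \sum_jp_ju_{ij}^*u_{ij}=p_i.\label{eq:marg}
\end{gather}
The equalities \eqref{eq:marg} come from the unitarity of $u$ and of its
conjugate $\bar u=\big((F_i/F_j)^{1/2}u_{ij}^*\big)_{i,j}$. Since
$(\mu_0-\mu_i,\rho)>0$ for $i\neq0$, we have
\begin{equation}\label{eq:top}
p_i=p_0\,q^{2(\mu_0-\mu_i,\rho)}<p_0\quad\mbox{for }i\neq0.
\end{equation}

\subsection{Reflected states}
A normal state $\phi$ on $B(H_w)$ is \emph{invariant} if
$(\phi\oti\id)(w(x\oti1)w^*)=\phi(x)1$ for all $x$. From now on, every
representation $w$ is equipped with a faithful normal invariant state
$\phi_w$, and a tensor product carries the product state.

By the orthogonality relations, the density of $\phi_w$ on each isotypic
component is the tensor product of $F$ with a positive trace class operator
on the multiplicity space (cf.\ \cite[Section 1]{INT}). Diagonalizing the
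latter, we obtain a decomposition into irreducibles such that
\begin{equation}\label{eq:decomp}
w=\bigoplus_mu^m,\qquad
\phi_w\mbox{ has the density }\bigoplus_mc_m\frac{F_{u^m}}{d_{u^m}},
\end{equation}
where $c_m>0$ and $\sum_mc_m=1$. The \emph{reflection} $\tph_w$ is the
state with density $\bigoplus_mc_mF_{u^m}^{-1}/d_{u^m}$. This is the
density of $\phi_w$ multiplied by $F_w^{-2}$. Hence $\tph_w$ is independent
of the decomposition, and $\tph_{w\oti w'}=\tph_w\oti\tph_{w'}$. We will
use bases of weight vectors that diagonalize $\tph_w$, and denote its
eigenvalues by $p_i$. This agrees with the previous notation when $w$ is
irreducible.

\begin{lem}\label{lem:reflect}
For all $X\in B(H_w)\oti\lG$, one has
\[
(\tph_w\oti h)(wXw^*)=(\phi_w\oti h)(X).
\]
\end{lem}
\begin{proof}
Take a base compatible with \eqref{eq:decomp}. By normality, we may assume
that $X=e_{jl}\oti a$ with a matrix unit $e_{jl}$ and $a\in\AG$. Both sides
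vanish unless $\xi_j$ and $\xi_l$ lie in the same summand $u=u^m$. In that
case, by \eqref{eq:KMS}, the left-hand side is
\[
\sum_i\frac{c_m}{d_uF_i}\,h(u_{ij}au_{il}^*)
=\frac{c_mF_j}{d_u}\,h\Big(a\sum_iu_{il}^*u_{ij}\Big)
=\phi_w(e_{jl})h(a).\qedhere
\]
\end{proof}

Define a unital completely positive map $\Theta_w\colon\lG\to B(H_w)$ and a
state $\omega_w$ on $\lG$ by
\[
\Theta_w(a):=(\id\oti h)(w^*(1\oti a)w),\quad
\omega_w(a):=\tph_w(\Theta_w(a))=\sum_{i,j}p_j\,h(w_{ij}^*aw_{ij}).
\]
Applying $\id\oti h\oti\id$ to the equality
\[
(\id\oti\delta)(w^*(1\oti a)w)
=w_{13}^*w_{12}^*(1\oti\delta(a))w_{12}w_{13},
\]
we get
\begin{equation}\label{eq:Theta}
w(\Theta_w(a)\oti1)w^*=(\Theta_w\oti\id)(\delta(a)).
\end{equation}

\subsection{Actions}
Fix a representation $v$ with $2\leq\dim H_v\leq\infty$, and put
$\phi:=\phi_v$. Let $A_n:=B(H_v^{\oti n})$, embedded in $A_{n+1}$ by
$x\mapsto x\oti1$. The union of the $A_n$ is weakly dense in each of the
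factors
\[
(\cM,\vph):=\bigotimes_{n=1}^\infty(B(H_v),\phi),\qquad
(\cR,\tvph):=\bigotimes_{n=1}^\infty(B(H_v),\tph).
\]
The \emph{product type action} $\alpha\colon\cM\to\cM\oti\lG$ is determined
by
\begin{equation}\label{eq:alpha}
\alpha(x)=v^{\oti n}(x\oti1)(v^{\oti n})^*\quad\mbox{for }x\in A_n.
\end{equation}
Since $\Ad v_t$ preserves $\tph$, we also have the action
$\beta_t:=\bigotimes_{n=1}^\infty\Ad v_t$ of $T$ on $\cR$.

We always assume that $\alpha$ is \emph{faithful}, meaning that
$\alpha(\cM)(\cM\oti\C)$ spans a weakly dense subspace of $\cM\oti\lG$.
Then the matrix coefficients of the representations
$v^{\oti n}\oti\overline{v^{\oti n}}$, $n\geq1$, span a weakly dense
subspace of $\lG$. So every irreducible representation occurs in one of
them. An $N$-dimensional representation $U$ of $G$ has trivial determinant,
and thus $\overline U\cong\bigwedge^{N-1}U\subset U^{\oti(N-1)}$. Since
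$G_q$ has the fusion rules of $G$, we conclude, as in
\cite[Section 1]{INT}, that
\begin{equation}\label{eq:gen}
\mbox{every irreducible representation occurs in some }v^{\oti k}.
\end{equation}

For an action $\chi$ of $T$ on $\cN$, the \emph{induced action}
$\Indu\chi$ is the restriction of $\id\oti\delta$ to
\[
\Indu\cN:=\{X\in\cN\oti\lG\mid
(\chi_t^{-1}\oti\gamma_t)(X)=X\mbox{ for all }t\in T\}.
\]

\section{Quantum flag manifolds}

\subsection{Highest weight coefficients}

\begin{lem}\label{lem:span}
The space $\ATG$ is spanned by the elements $u_{0j}^*u_{0l}$, where $u$
runs over the irreducible representations.
\end{lem}
\begin{proof}
These elements are fixed by $\gamma$. Write $C^w_{\eta,\xi}$ for the matrix
coefficient of $w$ with row vector $\eta$ and column vector $\xi$. By
\eqref{eq:gamma}, $\ATG$ is spanned by the $C^w_{\eta,\xi}$ with $w$
irreducible and $\eta$ in the zero weight space $(H_w)_0$.

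Fix $w$, and choose an irreducible $u$ whose highest weight $\lambda$ is so
large that $\lambda+\mu$ is dominant for all weights $\mu$ of $w$. By
Weyl's character formula, the highest weights of the summands of $u\oti w$
are then the $\lambda+\mu$, with the multiplicity of $\mu$ in $w$. Hence
\[
\dim\Hom(\bar u\oti u,w)=\dim\Hom(u,u\oti w)=\dim(H_w)_0.
\]
The vector $\eta_0:=\bar\xi_0\oti\xi_0$ is cyclic for $\bar u\oti u$.
Indeed, $\bar\xi_0$ is a lowest weight vector, so the lowering operators
generate $\bar\xi_0\oti H_u$ from $\eta_0$, and the raising operators then
generate everything. Thus the map $S\mapsto S\eta_0$ from
$\Hom(\bar u\oti u,w)$ to $(H_w)_0$ is injective, and hence bijective.
Finally, $C^w_{S\eta_0,\xi}=C^{\bar u\oti u}_{\eta_0,S^*\xi}$ is a linear
combination of the $u_{0j}^*u_{0l}$.
\end{proof}

The next lemma is needed only for uniqueness.

\begin{lem}\label{lem:rigid}
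If an automorphism $\theta$ of $\lTG$ satisfies
$\delta\circ\theta=(\theta\oti\id)\circ\delta$, then $\theta=\id$.
\end{lem}
\begin{proof}
Let $u$ be irreducible, $B:=\{u_t\mid t\in T\}'\subset B(H_u)$ and
$\iota(x):=u^*(x\oti1)u$. Then
\[
\iota(B)=\{Y\in B(H_u)\oti\lTG\mid
(\id\oti\delta)(Y)=u_{13}^*Y_{12}u_{13}\}.
\]
Indeed, the last equation says that $uYu^*$ is fixed by $\id\oti\delta$,
that is, $Y=\iota(x)$ for some $x\in B(H_u)$. By \eqref{eq:gamma},
$\iota(x)$ is fixed by $\id\oti\gamma$ exactly when $x\in B$. Therefore
$(\id\oti\theta)\circ\iota=\iota\circ\theta_u$ for an automorphism
$\theta_u$ of $B$.

Equivariance gives $h\circ\theta=h$, and \eqref{eq:ortho} gives
$(\id\oti h)(\iota(x))=\tph_u(x)1$. So $\theta_u$ preserves $\tph_u$. By
\eqref{eq:top}, $e_{00}$ is the only minimal projection of $B$ at which
$\tph_u$ takes the value $p_0$. Hence $\theta_u(e_{00})=e_{00}$, and
$\theta$ fixes the entries $u_{0j}^*u_{0l}$ of $\iota(e_{00})$. Now apply
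Lemma \ref{lem:span}.
\end{proof}

\subsection{A variance estimate}
For a representation $w$, put $r_i:=\log F_i$ and
\[
V(w):=\sum_{i,j}p_j(r_i-r_j)^2\,h(w_{ij}^*w_{ij}).
\]
This does not depend on the base. Indeed, $r_i$ depends only on $\mu_i$,
and the sum of $p_jh(w_{ij}^*w_{ij})$ over $\mu_i=\mu$ and $\mu_j=\nu$ is
$\|(e_\mu\oti1)w(e_\nu\oti1)\|^2_{\tph_w\oti h}$, where $e_\mu$ and $e_\nu$
are the weight projections. In the notation of \eqref{eq:decomp}, we have
\[
V(w)=\sum_mc_mV(u^m),\qquad \omega_w=\sum_mc_m\omega_{u^m}.
\]

\begin{lem}\label{lem:bounded}
There is a constant $K$ such that $V(w)\leq K$ for all $w$.
\end{lem}
\begin{proof}
We may assume that $w$ is irreducible. Put $s_i:=r_i-r_0\geq0$. By
\eqref{eq:top}, $p_i\leq e^{-s_i}=q^{2(\mu_0-\mu_i,\rho)}$. Using
\eqref{eq:ortho} and the inequality $s^2\leq3e^{s/2}$ for $s\geq0$, we get
\[
V(w)=\sum_{i,j}p_ip_j(s_i-s_j)^2\leq2\sum_ip_is_i^2
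\leq6\sum_iq^{(\mu_0-\mu_i,\rho)}.
\]
By the Poincar\'e--Birkhoff--Witt theorem, the multiplicity of a weight
$\mu$ is at most the number of ways to write $\mu_0-\mu$ as a sum of
positive roots. So we can take
$K:=6\prod_{\nu\in\Delta_+}(1-q^{(\nu,\rho)})^{-1}$.
\end{proof}

For an irreducible $u$, consider the positive element
\[
\Gamma_u:=\sum_{i,j}p_j(r_i-r_j)^2\,u_{ij}^*u_{ij}\in\AG.
\]

\begin{lem}\label{lem:increment}
Let $w$ be decomposed as in \eqref{eq:decomp}. Then for any $w'$,
\[
V(w\oti w')=V(w')+\sum_mc_m\,\omega_{w'}(\Gamma_{u^m}).
\]
\end{lem}
\begin{proof}
We compute $V(w\oti w')$ in a product base. By taking convex combinations,
we may assume that $w=u$ and $w'$ are irreducible. Put
$b_{ij}:=p_ju_{ij}^*u_{ij}$. By \eqref{eq:marg}, $\sum_ib_{ij}=p_j$ and
$\sum_jb_{ij}=p_i$. Hence $\sum_{i,j}b_{ij}=1$ and
$\sum_{i,j}(r_i-r_j)b_{ij}=0$, so that
\[
\sum_{i,j}(r_i-r_j+s)^2\,b_{ij}=\Gamma_u+s^2
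\quad\mbox{for all }s\in\mathbb R.
\]
The entries of $u\oti w'$ are $u_{ij}w'_{kl}$. Using primes for the data of
$w'$ and taking $s=r'_k-r'_l$, we obtain
\[
V(u\oti w')
=\sum_{k,l}p'_l\,
h\Big((w'_{kl})^*\big(\Gamma_u+(r'_k-r'_l)^2\big)w'_{kl}\Big)
=\omega_{w'}(\Gamma_u)+V(w').\qedhere
\]
\end{proof}

We write $\Theta_n$ and $\omega_n$ for $\Theta_{v^{\oti n}}$ and
$\omega_{v^{\oti n}}$.

\begin{prop}\label{prop:counit}
One has $\lim_n\omega_n(a)=\vep(a)$ for all $a\in\ATG$.
\end{prop}
\begin{proof}
The sequence $V_n:=V(v^{\oti n})$ is non-decreasing by Lemma
\ref{lem:increment} and bounded by Lemma \ref{lem:bounded}, so it
converges. Let $u$ be irreducible. By \eqref{eq:gen}, $u$ appears in the
decomposition \eqref{eq:decomp} of some $v^{\oti k}$, with a coefficient
$c>0$. Lemma \ref{lem:increment} gives
\[
0\leq c\,\omega_n(\Gamma_u)\leq V_{k+n}-V_n\to0\quad\mbox{as }n\to\infty.
\]
Since $r_j\neq r_0$ for $j\neq0$, both $\omega_n(u_{0j}^*u_{0j})$ and
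$\omega_n(u_{j0}^*u_{j0})$ tend to $0$ for such $j$. Hence
$\omega_n(u_{00}^*u_{00})\to1$ by \eqref{eq:marg}, and
$\omega_n(u_{0j}^*u_{0l})\to0$ for $(j,l)\neq(0,0)$ by the Cauchy--Schwarz
inequality. These limits are the values of $\vep$, and Lemma
\ref{lem:span} finishes the proof.
\end{proof}

\section{Product type actions}

\subsection{Induced actions}
We begin with the standard permutation argument.

\begin{lem}\label{lem:minimal}
The action $\beta$ is minimal and $\cR$ is of type III.
\end{lem}
\begin{proof}
The unitaries that permute finitely many tensor factors lie in $\cR^\beta$
and in the centralizer of $\tvph$. Suppose that $x\in\cR$ commutes with
them. For $y\in A_k$, let $y_n$ be the shift of $y$ by $n$ places. It is
conjugate to $y$ by a permutation, so $\tvph(yx)=\tvph(y_nx)$.
Approximating $x$ in $\|\cdot\|_{\tvph}$ by elements of $\bigcup_mA_m$, we
see that $\tvph(y_nx)\to\tvph(y)\tvph(x)$. Hence $x=\tvph(x)1$. Thus both
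$\cR^\beta$ and the centralizer have trivial relative commutant.

If $\cR$ were semifinite, the modular group of $\tvph$ would be implemented
by unitaries in $\cR$. They would commute with the centralizer, so $\tvph$
would be a trace. This contradicts \eqref{eq:top}, because $v$ has a
non-trivial irreducible summand.

If $\beta_t=\id$, then $v_t$ is a scalar, and $t$ acts trivially on every
$v^{\oti n}\oti\overline{v^{\oti n}}$. Since these contain all irreducible
representations, $t$ is the neutral element.
\end{proof}

\begin{thm}\label{thm:existence}
There is an isomorphism $\pi\colon\cM\to\Indu\cR$ such that
$\pi(x)=v^{\oti n}(x\oti1)(v^{\oti n})^*$ for $x\in A_n$ and
$(\id\oti\delta)\circ\pi=(\pi\oti\id)\circ\alpha$.
\end{thm}
\begin{proof}
The formula defines a $*$-homomorphism $\pi$ from $\bigcup_nA_n$ into
$\cR\oti\lG$, and $(\tvph\oti h)\circ\pi=\vph$ by Lemma \ref{lem:reflect}.
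Hence $\pi$ extends to an isomorphism from $\cM$ onto a von Neumann
subalgebra of $\cR\oti\lG$. It is equivariant by \eqref{eq:alpha}, because
each $v^{\oti n}$ is a representation.

Let $w:=v^{\oti k}$, $y\in A_k$ and $a\in\AG$. By \eqref{eq:gamma},
\begin{equation}\label{eq:untwist}
(\beta_t^{-1}\oti\gamma_t)(w(y\oti a)w^*)=w(y\oti\gamma_t(a))w^*.
\end{equation}
Taking $a=1$, we get $\pi(\cM)\subset\Indu\cR$. As $k$, $y$ and $a$ vary,
the elements $w(y\oti a)w^*$ span a weakly dense subspace of $\cR\oti\lG$.
Averaging \eqref{eq:untwist} over $T$, we see that those with $a\in\ATG$
span a weakly dense subspace of $\Indu\cR$.

It remains to show that $X:=w(y\oti a)w^*$ belongs to $\pi(\cM)$ when
$a\in\ATG$. Put
\[
x_n:=y\oti\Theta_n(a)\in A_{k+n},\qquad
z:=\delta(a)-1\oti a\in\ATG\odot\AG.
\]
In $A_k\oti A_n\oti\lG$, we have $v^{\oti(k+n)}=w_{13}(v^{\oti n})_{23}$.
So \eqref{eq:Theta} gives
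\[
\pi(x_n)-X=w_{13}\big(y\oti(\Theta_n\oti\id)(z)\big)w_{13}^*.
\]
By the Schwarz inequality for $\Theta_n\oti\id$ and Lemma
\ref{lem:reflect},
\begin{align*}
\|\pi(x_n)-X\|_{\tvph\oti h}^2
&\leq(\tph_w\oti h)
\Big(w\big(y^*y\oti(\omega_n\oti\id)(z^*z)\big)w^*\Big)\\
&=\vph(y^*y)\,(\omega_n\oti h)(z^*z).
\end{align*}
By Proposition \ref{prop:counit}, the last factor tends to
$(\vep\oti h)(z^*z)$, which is $0$ because $(\vep\oti\id)(z)=0$. Thus the
bounded sequence $\pi(x_n)$ converges strongly to $X$.
\end{proof}

\subsection{Uniqueness}
Let $\chi$ be a minimal action of $T$ on $\cN$. The fixed point algebra of
$\Indu\chi$ is $\cN^\chi\oti\C$. Its relative commutant in $\cN\oti\lG$ is
$\C\oti\lG$, and hence
\begin{equation}\label{eq:relcomm}
(\cN^\chi\oti\C)'\cap\Indu\cN=\C\oti\lTG.
\end{equation}

\begin{thm}\label{thm:unique}
Let $\chi$ be a minimal action of $T$ on $\cN$, and let
$\Psi\colon\Indu\cR\to\Indu\cN$ be a $G_q$-equivariant isomorphism. Then
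$\Psi$ is the restriction of $\zeta\oti\id$ for an isomorphism
$\zeta\colon\cR\to\cN$ such that $\chi_t=\zeta\circ\beta_t\circ\zeta^{-1}$
for all $t\in T$.
\end{thm}
\begin{proof}
The map $\Psi$ sends $\cR^\beta\oti\C$ onto $\cN^\chi\oti\C$. By
\eqref{eq:relcomm} and Lemma \ref{lem:rigid}, it is the identity on
$\C\oti\lTG$.

Transport $\tvph|_{\cR^\beta}$ to $\cN^\chi$ by $\Psi$, and extend it to a
faithful normal $\chi$-invariant state $\psi$ on $\cN$ by averaging. Since
$\Psi$ intertwines the canonical expectations $\id\oti h$ onto the fixed
point algebras, we have $(\psi\oti h)\circ\Psi=\tvph\oti h$. Apply this to
$(1\oti b)X$, where $b\in\lTG$ and $X\in\Indu\cR$. Then
\[
h\big(b\,(\psi\oti\id)(\Psi(X))\big)=h\big(b\,(\tvph\oti\id)(X)\big).
\]
Both slices lie in $\lTG$, because $\psi$ and $\tvph$ are $T$-invariant.
Therefore
\begin{equation}\label{eq:slice}
(\psi\oti\id)(\Psi(X))=(\tvph\oti\id)(X).
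\end{equation}

Let $\cP_\cR:=(\Indu\cR)\cap(\cR\odot\AG)$, and define $\cP_\cN$ in the
same way. These $*$-algebras are the linear spans of the spectral subspaces
of the induced actions, so they are weakly dense and
$\Psi(\cP_\cR)=\cP_\cN$. On each of them we have the $*$-homomorphism
$E:=\id\oti\vep$. Suppose that $x\in\cR$ satisfies
$\beta_t(x)=\langle t,\mu\rangle x$ for all $t$. Choose a representation
$u$ with a base vector $\xi_j$ of weight $\mu$. Then
$x\oti u_{jj}\in\cP_\cR$ and $E(x\oti u_{jj})=x$. Hence $E(\cP_\cR)$ is
weakly dense in $\cR$, and likewise $E(\cP_\cN)$ in $\cN$.

Applying $\vep$ to \eqref{eq:slice}, we get
$\psi\circ E\circ\Psi=\tvph\circ E$ on $\cP_\cR$. So there is an
isomorphism $\zeta\colon\cR\to\cN$ with $\zeta\circ E=E\circ\Psi$. For
$X\in\cP_\cR$, the counit identity and the equivariance of $\Psi$ give
\begin{align*}
\Psi(X)&=(E\oti\id)(\id\oti\delta)(\Psi(X))\\
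&=((E\circ\Psi)\oti\id)(\id\oti\delta)(X)=(\zeta\oti\id)(X).
\end{align*}
In particular, $\zeta(x)\oti u_{jj}\in\Indu\cN$ for $x$ and $u$ as above.
This means that $\chi_t(\zeta(x))=\langle t,\mu\rangle\zeta(x)$, and hence
$\chi_t\circ\zeta=\zeta\circ\beta_t$.
\end{proof}

This completes the proof of Theorems \ref{thm:main} and
\ref{thm:explicit}. By uniqueness, the torus action constructed in
\cite{T-prod} is conjugate to $\beta$.

\begin{rem}
Theorem \ref{thm:existence} and \eqref{eq:relcomm} show that
$(\cM^\alpha)'\cap\cM$ is equivariantly isomorphic to $\lTG$. So this
result of \cite{Iz,INT,T-Poisson}, from which \cite{T-prod} starts, is
obtained here as a consequence.
\end{rem}

\begin{rem}
Let $w_0$ be the longest element of the Weyl group. On each summand of $v$
in \eqref{eq:decomp}, choose a unitary that maps the weight space of $\mu$
onto that of $w_0\mu$ for every $\mu$. Since $w_0\rho=-\rho$, their direct
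sum carries $\tph$ to $\phi$ and $v_t$ to $v_{w_0t}$. Hence $\beta$ is
conjugate to $t\mapsto\alpha_{w_0t}$, where $\alpha_t$ denotes the
restriction of $\alpha$ to $T$. In \cite[Theorem 5.15]{T-prod}, this is
proved up to cocycle conjugacy.
\end{rem}

\begin{rem}
By Theorem \ref{thm:unique}, composing $\beta$ with an automorphism of $T$
can change the induced action, contrary to a remark at the end of the proof
of \cite[Theorem 5.19]{T-prod}. For example, let $\sigma$ be the modular
group of a Powers state. An automorphism conjugating $\sigma_t$ to
$\sigma_{-t}$ would preserve the centralizer and its trace, hence the
state, and so it would commute with $\sigma$, which is impossible. This
affects only a sign in the statement of that theorem.
\end{rem}

\section{Related problems}

The reflection of a state and Lemmas \ref{lem:reflect} and
\ref{lem:increment} make sense for any compact quantum group. This suggests
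an explicit form of the last problem in \cite[Section 6]{T-prod}.

\begin{prob}
Consider a faithful product type action of a co-amenable compact quantum
group with commutative fusion rules. Does the formula in Theorem
\ref{thm:existence} identify it with the action induced from the product
type action, for the reflected state, of the maximal quantum subgroup of
Kac type?
\end{prob}

\end{document}
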